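# Proof of pattern uniqueness for disordered perfect-glass ground states

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhang, Stillinger and Torquato found, in simulations of up to 70 particles, that the "perfect-glass" model has disordered ground states that are unique up to symmetry. Here we prove uniqueness for arbitrarily many particles, in every space dimension, in two settings. The first is the unmodified potential, with the constraint ratio $\chi$ above a threshold that depends on the particle number $N$. For almost every exponent and box, no two distinct inherent structures then have the same energy. The second is fixed $\chi$, including every value simulated, with an arbitrarily weak tail added to the interaction. The tail does not depend on $N$, and the ground state is unique and free of Bragg peaks for all large $N$. Both results come from a general dichotomy: for generic pair interactions, two distinct equilibrium patterns can share an energy only if both are crystals in which every particle is a center of inversion.

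## I. Introduction

Uniqueness of a classical ground state is usually associated with crystalline order. The familiar disordered ground states of particles in the continuum, such as those of "stealthy" potentials [1], come in continuous families. The perfect-glass model [2] was proposed as an exception by Zhang, Stillinger and Torquato [3]. They minimized its energy for 60 parameter choices, with $N\le70$ in one to three dimensions. In each case the lowest-energy configurations were disordered and could be superposed, so that the enumeration entropy
$$\mathscr S_E=k_B\ln\Omega_E \tag{1}$$
appeared to vanish. Here $\Omega_E$ is the number of distinct ground-state patterns. They expected this to persist for large systems. We know of no earlier proof, and the more recent ideal packings of polydisperse disks [4] are also numerical.

It is a familiar idea that generic parameters remove accidental degeneracies. It is established, for example, for ground-state measures of lattice interactions [5] and for collinear central configurations [6]. Here it meets an obstacle. The energy depends only on the structure factor, and inequivalent *homometric* configurations have identical structure factors [7,8]. No choice of parameters separates their energies. Uniqueness theorems in phase retrieval assume, for instance, that no interparticle vector is repeated [9], and the inverse-design theorem of Cohn and Kumar assumes that there is no homometric partner [10]. A ground state need not be a typical configuration, so these assumptions are not available.

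In this paper, we remove the obstacle. We show that force balance at generic parameters imposes a linear condition on a configuration, which we call tightness. We then prove that two tight homometric configurations have the same pattern, apart from one family of crystals. The perfect-glass energy excludes that family.

The paper proceeds as follows. Section II fixes notation. In Sec. III we treat the unmodified potential (Theorem 1). In Sec. IV we prove the general dichotomy (Theorem 2) and apply it to the large-system limit at fixed $\chi$ (Theorem 3). Section V discusses what remains open, and the appendices prove three lemmas.

## II. Basic definitions

Consider $N\ge2$ identical particles in a periodic box of volume $V$ in $\mathbb R^d$, with mean spacing $\ell=(V/N)^{1/d}$. The allowed wavevectors are $k=Bn$, where $n\in\mathbb Z^d$ and $B$ is the reciprocal basis matrix. The *shape* of the box is $B$ up to scale. We use fractional coordinates $x_j\in G=\mathbb R^d/\mathbb Z^d$ and write $e(t)=\exp(2\pi it)$.

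Particles may coincide. Let $\mu(y)$ be the number of particles at $y$, and let $A(z)$ be the number of ordered pairs $(i,j)$ with $x_i-x_j=z$. The structure factor is
$$S(Bn)=F_n(x)=\frac1N\Big|\sum_je(n\cdot x_j)\Big|^2=\frac1N\sum_zA(z)e(n\cdot z). \tag{2}$$
With the cutoff $K=1$ as the unit of wavenumber [2], the perfect-glass potential is
$$\Phi=\sum_{0<|k|<1}\tilde v(k)\,[S(k)-S_0(k)]^2,\qquad \tilde v(k)=(1/|k|-1)^3,\quad S_0(k)=|k|^\alpha, \tag{3}$$
where $\alpha>0$. We abbreviate $v_n=\tilde v(Bn)$ and $s_n=S_0(Bn)$. The ratio $\chi$ is the number of pairs $\pm k$ in the sum, divided by $d(N-1)$. At fixed $N$ and shape, large $\chi$ means a large box.

A configuration is *stationary* if all forces vanish, and an *inherent structure* is a local minimum. Two configurations have the *same pattern* if they differ by relabeling, a translation and possibly the inversion $x\to-x$. Uniqueness in this sense implies uniqueness in the sense of Ref. [3]. Two configurations are *homometric* if they have the same $A$.

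The translations preserving $\mu$ form a group $P$ whose order divides $N$. By the Cauchy–Schwarz inequality, $P=\{z:A(z)=A(0)\}$.

An *inversion crystal* is a configuration in which every particle is a center of inversion. It is an analog of the balanced configurations on spheres [11]. Composing two inversions shows that $2(x_i-x_j)\in P$ for all $i,j$. It is therefore periodic, with at most $2^d$ occupied sites per primitive cell.

For $u\in\mathbb R^N$, define
$$(Du)(z)=\sum_{x_i-x_j=z}(u_i-u_j). \tag{4}$$
Let $\Gamma\subset G$ be the group generated by the differences $x_i-x_j$, and let $r$ be its rank. For a homomorphism $\varphi:\Gamma\to\mathbb R$, the choice $u_i=\varphi(x_i-x_1)$ gives $Du=A\varphi$. The map $\varphi\mapsto A\varphi$ is injective, so $\operatorname{rank}D\ge r$. We call the configuration **tight** if $\operatorname{rank}D=r$.

Let $D$ act componentwise on displacements $u\in\mathbb C^{dN}$. The derivative of $F_n$ along $u$ is $2\pi i\,g_u(n)$, where
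$$g_u(n)=\frac1N\sum_z n\cdot(Du)(z)\;e(n\cdot z). \tag{5}$$
Let $\mathcal E$ denote the class consisting of the functions $g_u$ and the differences $n\mapsto F_n(x)-F_n(x')$. Put $R=2N^2$. On every line parallel to a coordinate axis, a member of $\mathcal E$ obeys a linear recurrence of order at most $R$ with nonzero roots. We use two consequences:

* If $g\in\mathcal E$ has $R$ consecutive zeros on such a line, it vanishes on the whole line. Hence it vanishes identically if it vanishes on a cube with $R$ points per side.
* Identical vanishing means $Du=0$ for $g_u$, and homometry for $F_n(x)-F_n(x')$.

## III. Enumeration of the energy minima

The following lemma, proved in Appendix A, replaces the numerical comparison of configurations.

**Lemma 1.** *Two tight homometric configurations either have the same pattern or are both inversion crystals. For $d=1$ they always have the same pattern.*

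### A. Generic parameters

We call the pair $(\alpha,B)$ *generic* in the following cases.

* For $d\ge2$, let $\mathbb F$ be the field generated by the entries of $B^TB$ and the numbers $l^\alpha$, $l=1,2,\dots$. We require the numbers $|Bm|^\alpha$ to be algebraically independent over $\mathbb F$, where $m$ runs over the primitive integer vectors up to sign.
* For $d=1$, take $B>0$ and $\mathbb F=\mathbb Q(B)$. We require $B^\alpha$ and the numbers $p^\alpha$, $p$ prime, to be algebraically independent over $\mathbb F$.

**Lemma 2.** *Almost every pair $(\alpha,B)$ is generic. For $d\ge2$ and any irrational $\alpha$, almost every $B$ gives a generic pair.*

The proof is in Appendix B.

**Theorem 1.** *Fix $d\ge1$, $N\ge2$, $\alpha>0$ and a box shape. There is a $\chi_0$ such that the following holds for the potential (3) whenever $\chi\ge\chi_0$ and $(\alpha,B)$ is generic.*

*(a) Any two inherent structures of equal energy have the same pattern. In particular, $\Omega_E=1$.*

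*(b) With $C$ depending only on $d$ and the shape, the ground state satisfies*
$$\sum_{0<|k|<1}\tilde v(k)S(k)^2\le C\sum_{1/\ell\le|k|<1}\tilde v(k). \tag{6}$$

Part (b) expresses disorder: the weighted mean square of $S$ is bounded independently of $N$. A Bravais lattice has $S=N$ at one wavevector in $N$, and its mean square is at least of order $N$.

### B. Proof of uniqueness

We use derivations of the field $\mathbb C$, a standard device in transcendence theory [12]. A derivation is an additive map obeying the product rule. Given numbers that are algebraically independent over $\mathbb F$, there is a derivation that fixes any chosen one of them, annihilates the others, and annihilates everything algebraic over $\mathbb F$.

The weights $v_n$ are algebraic over $\mathbb F$. Genericity therefore supplies derivations $\delta$ with $\delta v_n=0$ and the following action on the targets.

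* For $d\ge2$, there is one for each primitive $m$. It has $\delta s_n=s_n$ if $n\in\mathbb Zm$, and $\delta s_n=0$ otherwise.
* For $d=1$, there is one for each prime $p$. It has $\delta s_n=\nu_p(n)s_n$, where $\nu_p(n)$ is the exponent of $p$ in $n$.

**Lemma 3.** *Let the box be sufficiently large, given $N$ and the shape. If $g\in\mathcal E$ satisfies*
$$\sum_{0<|Bn|<1}v_n\,(\delta s_n)\,g(n)=0 \tag{7}$$
*for each of these derivations, then $g\equiv0$.*

This is also proved in Appendix B.

Label the $dN$ coordinates by $\beta$. Put $\zeta_\beta=e(x_\beta)$ and $\theta_\beta=\zeta_\beta\,\partial/\partial\zeta_\beta$. Then $\Phi$ is a Laurent polynomial in $\zeta$, and each $F_n$ has rational coefficients. For any Laurent polynomial $f$,
$$\delta[f(\zeta)]=f^\delta(\zeta)+\sum_\beta\xi_\beta\,\theta_\beta f(\zeta),\qquad \xi_\beta=\frac{\delta\zeta_\beta}{\zeta_\beta}, \tag{8}$$
where $f^\delta$ is obtained by applying $\delta$ to the coefficients.

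*Equal energy implies homometry.* At a stationary configuration, Eq. (8) gives
$$\delta[\Phi(x)]=-2\sum_nv_n\,[F_n(x)-s_n]\,\delta s_n .$$
If two stationary configurations have equal energy, subtraction yields Eq. (7) for $g(n)=F_n(x)-F_n(x')$. By Lemma 3 they are homometric.

*Stationarity implies tightness.* Apply $\delta$ to the equations $\theta_\beta\Phi=0$ and contract with any $u\in\mathbb C^{dN}$. This gives
$$2\sum_nv_n\,(\delta s_n)\,g_u(n)=H(u,\xi),\qquad H_{\beta\gamma}=\theta_\beta\theta_\gamma\Phi . \tag{9}$$
Logarithmic derivatives turn products into sums, so $\xi_j-\xi_1=\varphi(x_j-x_1)$ for some homomorphism $\varphi:\Gamma\to\mathbb C^d$. These homomorphisms form a space of dimension $dr$, and $H$ annihilates uniform translations.

Hence there is a subspace of displacements $u$, of codimension at most $dr$, on which the right side of Eq. (9) vanishes for every $\delta$. On this subspace Lemma 3 gives $Du=0$. The displacements with $Du=0$ have codimension $d\operatorname{rank}D$, so $\operatorname{rank}D\le r$.

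*Inversion crystals are unstable.* By Lemma 1, it remains to show that for $d\ge2$ an inversion crystal is not a local minimum. In such a crystal every $S(k)$ has zero gradient. The Cartesian Laplacian in all particle coordinates obeys $\Delta S(k)=-2|k|^2[S(k)-1]$. Therefore
$$\Delta\Phi=-4\sum_k\tilde v\,|k|^2\big[(S-1)^2+(1-S_0)(S-1)\big]. \tag{10}$$

Since $2N(x_i-x_j)=0$ in $G$, there are finitely many inversion crystals up to translation, and for each of them $F_n$ is periodic in $n$. Averaged over a period, $F_n$ equals $A(0)/N\ge1$. The average of $(F_n-1)^2$ is positive, because $F_n$ takes the value $N$.

Now $S_0\le1$, and $\tilde v|k|^2\le1/|k|$ is integrable on the unit ball for $d\ge2$. As the box grows, the sum in Eq. (10) divided by $V$ thus converges to a positive integral. The Hessian then has negative trace. This proves Theorem 1(a). ∎

### C. Proof of disorder

Our trial state is a version of the uniformly randomized lattice [13]. Constants $c$ and $C$ in this subsection depend only on $d$ and the shape.

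Divide the box into $N$ cells of equal volume and diameter at most $C\ell$. To do so, cut it into $\lceil N^{1/d}\rceil$ slabs holding nearly equal numbers of cells, and repeat in the remaining directions. Place one particle uniformly and independently in each cell.

For $k\ne0$, the expectations of the $N$ phase factors in Eq. (2) sum to zero. Each factor differs from its expectation by at most $C\tau$, where $\tau=\min(1,\ell|k|)$. Expanding the fourth moment gives $\langle S(k)^2\rangle\le C\tau^4$. For any nonnegative weights and targets, the ground-state energy therefore satisfies
$$E_0\le\sum_{k}\tilde v\,(C\tau^4+S_0^2), \tag{11}$$
and every ground state satisfies
$$\sum_k\tilde v\,S^2\le2E_0+2\sum_k\tilde v\,S_0^2\le C\sum_k\tilde v\,(\tau^4+S_0^2). \tag{12}$$

On the right side of Eq. (12), a term with $|k|\ge1/\ell$ is at most $C\tilde v$. There are at most $CN$ other terms. For these, $\tilde v\tau^4\le\ell^3$ and $\tilde vS_0^2\le\ell^{-2\alpha}|k|^{-3}$. The latter is at most $\ell^3$ for large $\ell$, since $\ell|k|$ is bounded below in terms of $N$ and the shape. These terms thus contribute at most $CN\ell^3$.

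Finally, a shell $1/\ell\le|k|\le C/\ell$ contains at least $N$ wavevectors, each of weight at least $c\ell^3$ for large $\ell$. This proves Eq. (6). ∎

## IV. Ground states at fixed $\chi$

### A. Generic pair interactions

By Eq. (2), adding a term $\sum_n w_nF_n$ to an energy amounts to adding a pair potential.

**Theorem 2.** *Let $\Psi$ be any smooth translation-invariant function on $G^N$, and let $\Lambda\subset\mathbb Z^d$ be any cube with $R$ points per side. For almost every $w\in\mathbb R^\Lambda$, two stationary configurations of*
$$\Phi_w=\Psi+\sum_{n\in\Lambda}w_nF_n$$
*with equal energy either have the same pattern or are both inversion crystals. For $d=1$ they always have the same pattern.*

*Proof.* We verify the two hypotheses of Lemma 1.

Fix $n\in\Lambda$ and all coefficients other than $w_n$. On the open set where $F_n(x)\ne F_n(x')$, we can write
$$\Phi_w(x)-\Phi_w(x')=[w_n-\psi(x,x')]\,[F_n(x)-F_n(x')]$$
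with $\psi$ smooth. If $x$ and $x'$ are stationary with equal energy, then $w_n$ is a critical value of $\psi$. By the theorems of Sard and Fubini, this happens only for a null set of $w$. For all other $w$, such pairs have equal $F_n$ throughout $\Lambda$ and are therefore homometric.

For tightness, set $x_1=0$ and classify configurations by their lattice of integer relations $\sum_{j\ge2}a_jx_j=0$. There are countably many classes. A class with $\operatorname{rank}\Gamma=r$ lies in a closed subgroup $T\subset G^{N-1}$ of dimension $dr$.

By Eq. (5), the gradients $\nabla F_n$, $n\in\Lambda$, span a space of dimension $d\operatorname{rank}D$. At a configuration that is not tight, this dimension is at least $dr+1$. Near that configuration in $T$, the equation $\nabla\Phi_w=0$ then determines $dr+1$ of the coefficients as smooth functions of $x\in T$ and the remaining coefficients. The corresponding $w$ lie in a smooth image of a manifold of dimension
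$$dr+|\Lambda|-(dr+1)<|\Lambda|.$$
Countably many such images cover all cases, and their union is null. ∎

The exception in Theorem 2 cannot be dropped. Take $d=2$, $N=6$ and
$$\Psi=(6-F_{(2,0)})+(6-F_{(0,2)})+\sum_{n=(1,0),(0,1),(1,1)}(F_n-2/3)^2 .$$
Its ground states occupy the four half-period sites with multiplicities $(3,1,1,1)$ or $(0,2,2,2)$. These are homometric inversion crystals, and their Hessians are positive definite apart from translations. Under every sufficiently small smooth pair perturbation, both remain stationary, keep equal energies, and remain the ground states.

### B. The perfect glass with a weak tail

Now fix the shape and the density, and let $\chi$ denote its limiting value as $N\to\infty$. For $0<\varepsilon\le1$, extend the sum in Eq. (3) to all $k\ne0$, with
$$\tilde v_\varepsilon(k)=\max(1/|k|-1,0)^3+\varepsilon e^{-|k|^2},\qquad S_0(k)=\min(|k|,1)^\alpha+\varepsilon\eta(k). \tag{13}$$
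Here $\eta$ is smooth and even, vanishes for $|k|\le1$, and satisfies $|\eta|\le1$. The interaction keeps the form of Eq. (3), and the functions in Eq. (13) do not depend on $N$. At fixed $N$, the energy tends uniformly to the original one as $\varepsilon\to0$.

We choose $\eta$ once, at random. Take smooth even functions $b_1,b_2,\dots$ with compact supports in $|k|>1$ and $\sum_i\|b_i\|_{C^i}\le1$. Choose them so that every neighborhood of every pair $\pm k$ with $|k|>1$ contains the support of some $b_i$ with $b_i(k)\ne0$. Put $\eta=\sum_it_ib_i$, with the $t_i$ independent and uniform on $[-1,1]$.

**Theorem 3.** *Fix any box shape and any $\chi>2^{d-1}/d$. Let $\alpha>0$, with $\alpha>1/2$ if $d=1$. There is an $N_0$, independent of $\varepsilon$, such that for each $\varepsilon\in(0,1]$ the following hold with probability one.*

*(a) The ground state is pattern-unique for all $N\ge N_0$, and for all $N\ge2$ if $d=1$.*

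*(b) Its structure factor is $o(N)$, uniformly on bounded sets of nonzero wavevectors.*

*(c) If $2\alpha>3-d$, its energy is $O(N)$, and every vague limit of the diffraction measures*
$$\sigma_N=V^{-1}\sum_{k\ne0}S(k)\,\delta_k$$
*is absolutely continuous on all of $\mathbb R^d$. For $d\le3$ it is also hyperuniform: the ball $|k|<t$ has mass $o(t^d)$ as $t\to0$.*

The condition on $\chi$ reads $\chi>1$ for $d=1,2$ and $\chi>4/3$ for $d=3$. Parts (a) and (b) thus include every triple $(d,\alpha,\chi)$ simulated in Ref. [3], and cubic boxes are allowed.

*Proof.* Fix $N$ and a cube $\Lambda$ of vectors with positive coordinates and $|Bn|>1$. For each $n\in\Lambda$, select a function $b_i$ that is nonzero at $\pm Bn$ and vanishes at all other allowed wavevectors. Condition on the remaining $t_i$. Up to an additive constant, the energy then has the form $\Phi_w$, with
$$w_n=-4\varepsilon\,\tilde v_\varepsilon(Bn)\,b_i(Bn)\,t_i .$$
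These coefficients have a joint density. The conclusion of Theorem 2 therefore holds almost surely, simultaneously for all $N$.

Equation (11) gives $E_0\le CN+C\sum_{0<|k|<1}|k|^{2\alpha-3}$, uniformly in $\varepsilon$ and $\eta$. Thus
$$E_0=\begin{cases}O(N),&2\alpha>3-d,\\ O(N\log N),&2\alpha=3-d,\\ O(N^{(3-2\alpha)/d}),&2\alpha<3-d.\end{cases} \tag{14}$$
Under our hypotheses $E_0=o(N^2)$. Part (b) follows from $S\le S_0+(E_0/\tilde v_\varepsilon)^{1/2}$.

To exclude inversion crystals, we use a positivity argument that goes back to Siegel [14]. Choose $K_1<1$ with $2d\chi(K_1/2)^d>1$, and let $W$ be the set of $n$ with $|Bn|\le K_1/2$. Then $|W|\ge(1+c)N$ for some $c>0$ and all large $N$. The function
$$f(z)=\frac1{|W|}\Big|\sum_{n\in W}e(n\cdot z)\Big|^2$$
is nonnegative, and $f(0)=|W|$. Its Fourier coefficients lie in $[0,1]$ and vanish for $|Bn|>K_1$. Since $N^{-1}\sum_{i,j}f(x_i-x_j)\ge|W|$, every configuration satisfies
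$$\sum_{0<|k|\le K_1}S(k)\ge|W|-N\ge cN. \tag{15}$$

In an inversion crystal, $S$ vanishes outside the lattice $P^\perp$ of wavevectors dual to its periods, and $S=N$ on $2P^\perp$. There are two cases.

* If $P^\perp$ has a nonzero vector of length at most $K_1/2$, then $S=N$ at twice that vector.
* Otherwise $P^\perp$ has at most $5^d$ points in the ball of radius $K_1$. By Eq. (15), $S\ge5^{-d}cN$ at one of the nonzero ones.

In either case the energy is at least a constant times $N^2$, uniformly in $\varepsilon$. This exceeds $E_0$ for $N\ge N_0$, which proves (a).

For (c), Eq. (12) gives $V^{-1}\sum\tilde v_\varepsilon S^2\le C$. By the Cauchy–Schwarz inequality, every continuous compactly supported $f$ satisfies
$$\limsup_{N\to\infty}|\sigma_N(f)|^2\le C\int\frac{|f|^2}{\tilde v_\varepsilon}\,dk .$$
Every limit therefore has a density $S_\infty$ with $\int\tilde v_\varepsilon S_\infty^2\,dk<\infty$. A second application of the inequality gives
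$$\int_{|k|<t}S_\infty\,dk=o(t^{(d+3)/2}),$$
which is $o(t^d)$ for $d\le3$. ∎

The proofs of (b) and (c) also apply at $\varepsilon=0$, on compact subsets of $|k|<1$. They thus establish disorder for the unmodified model at fixed $\chi$.

The tail can also be made isotropic whenever $|k|=|k'|$ forces $k'=\pm k$, by taking the $b_i$ radial. This condition holds for $d=1$ and for almost every shape.

## V. Conclusions and discussion

We have proved that perfect-glass interactions have unique disordered ground states for arbitrarily large particle numbers. Theorem 1 concerns the original potential and applies to all of its inherent structures. In its regime, counting distinct energies, as done in Ref. [3], counts patterns exactly. Theorem 3 gives a single interaction whose enumeration entropy is exactly zero at all large $N$ while Bragg peaks are absent at every wavevector. Theorem 2 explains why disorder and uniqueness occur together: the only degeneracy that survives a generic pair perturbation is crystalline.

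We have not proved uniqueness for the sharply cut-off potential at fixed $\chi$ as $N\to\infty$. The threshold in Theorem 1 grows with $N$, and its genericity hypothesis excludes the rational exponents used in the simulations. Theorem 3 has neither restriction but needs the tail. The obstacle is that we detect homometry and tightness from a cube of $2N^2$ wavevectors per side, whereas only $O(N)$ lie inside the cutoff at fixed $\chi$. We also give no lower bound on the energy gap above the ground state.

## Appendix A: Comparison of tight configurations

We prove Lemma 1. Homometric configurations share $\Gamma$, $r$ and $P$. Let $X$ be the set of occupied sites. If $u$ is the unit vector of a particle at $a$, then $(Du)(z)=\mu(a-z)-\mu(a+z)$.

If $r=0$, tightness says that $D=0$, so both configurations are inversion crystals. For $d=1$, such a crystal lies in two cosets of $P$ half a period apart, with multiplicities $p,q\ge0$. The equations $|P|(p+q)=N$ and $|P|(p^2+q^2)=A(0)$ determine $\{p,q\}$, and hence the pattern. From now on $r\ge1$.

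**Step 1: An identity.** Let $z\mapsto\bar z$ be the natural map from $\Gamma$ to the $r$-dimensional space $E=\Gamma\otimes\mathbb R$. Its kernel is the finite torsion subgroup. Give $E$ the inner product for which $\sum_zA(z)\,\bar z\bar z^T=2N\,I$. This depends only on $A$.

Map each site $y$ to $\overline{y-x_1}$, and translate the image so that its center of mass is zero. Denote the resulting point by $\bar y$.

By tightness, for each $a\in X$ there is a vector $c_a\in E$ with $\mu(a-z)-\mu(a+z)=A(z)\langle c_a,\bar z\rangle$. Multiplying by $\bar z$ and summing over $z$ gives $2N\bar a=2Nc_a$. Hence
$$\mu(a-z)-\mu(a+z)=A(z)\langle\bar a,\bar z\rangle\qquad(a\in X,\ z\in\Gamma). \tag{A1}$$

Suppose $\bar a$ is a vertex of the convex hull of $\bar X$. For $y\in X$ with $\bar y\ne\bar a$, the point $2\bar a-\bar y$ lies outside the hull. Equation (A1) with $z=a-y$ then shows that $\langle\bar a,\bar a-\bar y\rangle>0$. Consequently $a+z$ is unoccupied whenever $\langle\bar a,\bar z\rangle>0$, and
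$$\mu(a-z)=A(z)\max(\langle\bar a,\bar z\rangle,0)\qquad(\bar z\ne0). \tag{A2}$$
Summing over the kernel shows that the image multiplicities $\bar\mu$ on $E$, with their pair counts $\bar A$, obey the same two identities.

**Step 2: The shape of the image.** In this step we work in $E$ and omit the bars. Let $a$ be a vertex whose multiplicity $w$ is least among the vertices. Put $h(y)=\langle a,a-y\rangle$. For occupied $y\ne a$, Eq. (A2) gives $h(y)=\mu(y)/A(a-y)>0$.

Let $b\in X$ maximize $h$. If $a-b=y_1-y_2$ with $y_1,y_2\in X$, then $h(y_2)=h(y_1)+h(b)$, which forces $y_1=a$. Thus $A(a-b)=w\mu(b)$ and $h(b)=1/w$.

Call the image *pyramidal* if $h$ takes only the values $0$ and $1/w$ on $X$. We show that otherwise $\mu$ is even.

Choose the maximizer $b$ to be a vertex, so that $\mu(b)\ge w$. Let $y\in X$ satisfy $0<h(y)<1/w$. Equation (A2) with $z=y-b$ shows that $y^*=a+b-y$ is occupied, and $h(y)+h(y^*)=1/w$. Put $p=\mu(y)$ and $q=\mu(y^*)$.

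The pairs $(a,y)$ and $(y^*,b)$ both have difference $a-y$, so $A(a-y)\ge wp+\mu(b)q\ge w(p+q)$. The same lower bound holds for $A(a-y^*)$. Hence
$$\frac1w=\frac p{A(a-y)}+\frac q{A(a-y^*)}\le\frac1w .$$
Equality holds throughout. So $\mu(b)=w$, and each of $a-y$ and $a-y^*$ arises from exactly two pairs of sites. A second maximizer $b'$ would supply a third pair $(a+b'-y,b')$, so $b$ is the only maximizer.

Suppose $y\ne y^*$. Then $2y-a$ and $2y-b$ are unoccupied, since they would supply the third pairs $(y,2y-a)$ and $(2y-b,y)$. Equation (A1) at the site $y$, with $z=y-a$ and $z=y-b$, gives
$$\langle y,y-a\rangle=\langle y,y-b\rangle=\frac1{p+q}.$$
Adding these yields $\langle y,y-y^*\rangle=2/(p+q)$. Equation (A1) with $z=y-y^*$ now gives $q\ge2pq/(p+q)$, that is, $q\ge p$. Exchanging $y$ and $y^*$ gives $p=q$.

Thus $\mu$ is invariant under $y\mapsto a+b-y$. Since its center of mass is zero, it is even.

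**Step 3: The two images agree up to sign.** We use the factorization approach of Rosenblatt and Seymour [8]. Up to translation, encode the two images as Laurent polynomials $f,f'$ in $r$ variables with rational coefficients. Homometry reads $f\tilde f=f'\tilde f'$, where the tilde inverts the variables.

Suppose one image, say that of $f$, is pyramidal. Put its vertex $a$ at exponent zero and grade the ring by the integer $-w\langle a,\cdot\rangle$. Then $f=w+f_1$, with $f_1\ne0$ homogeneous of degree one. The spreads of degrees add in a product, so in any factorization of $f$ one factor is homogeneous. That factor divides $w$ and is a unit. Hence $f$ is irreducible.

By unique factorization and $f(1)=f'(1)=N$, the polynomial $f'$ is a monomial times $f$ or $\tilde f$. Both images are centered, so they agree up to sign.

If neither image is pyramidal, both are even. Homometry then gives $(\bar\mu-\bar\mu')*(\bar\mu+\bar\mu')=0$. Convolution of finitely supported functions on $E$ has no zero divisors, so $\bar\mu=\bar\mu'$.

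**Step 4: Return to the box.** After inverting $x'$ if necessary, we have $\bar\mu=\bar\mu'$. Let $a_1,a_2\in X$ lie over the same vertex $v$. By Eq. (A2), the part of $\mu$ not over $v$ is invariant under translation by $a_1-a_2$.

Take a site $b$ over another vertex $v'$. Then $b+a_1-a_2$ is also a site over $v'$. By the same argument, the part of $\mu$ not over $v'$ is invariant too. Hence $a_1-a_2\in P$.

The sites over $v$ therefore form one coset $a+P$, each with multiplicity $\bar\mu(v)/|P|$. Together with Eq. (A2), this expresses $z\mapsto\mu(a-z)$ in terms of $A$, $v$ and $\bar\mu(v)$. These data are the same for $x'$, so $x'$ is a translate of $x$. ∎

## Appendix B: Details of the genericity and sampling arguments

### 1. Proof of Lemma 2

Let $d=1$ and let $B$ be transcendental. Then $\log B$ and the numbers $\log p$ are linearly independent over $\mathbb Q$. Any polynomial relation over $\mathbb F$ among $B^\alpha$ and the $p^\alpha$ says that a nontrivial real exponential sum in $\alpha$ vanishes. Such a sum has finitely many zeros, and there are countably many possible relations.

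Let $d\ge2$, let $\alpha$ be irrational, and put $Q=B^TB$. A relation has the form
$$\sum_jC_j(Q)\prod_m(m^TQm)^{\alpha j_m/2}=0 .$$
Here $j$ ranges over finitely many exponent vectors, and the $C_j$ are polynomials, not all zero, with coefficients in the countable field $\mathbb Q(2^\alpha,3^\alpha,\dots)$. The left side is real analytic on the positive-definite cone. It suffices to show that it does not vanish identically, since its zero set is then null.

The linear forms $Q\mapsto m^TQm$ are pairwise nonproportional. On a generic line $Q_0+tQ_1$ through the cone, they have distinct zeros $t_m$, and some $C_j$ is not identically zero. Analytic continuation around $t_m$ multiplies the $j$th term by $\exp(i\pi\alpha j_m)$. Since $\alpha$ is irrational, different terms have different lists of multipliers. By linear independence of characters, they cannot cancel. ∎

### 2. Proof of Lemma 3 for $d\ge2$

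Assume that every column of $B$ has length at most $1/[dR(R+1)]$. Since $g$ is even, Eq. (7) states that, for each primitive $m$,
$$\sum_{l\ge1,\ |Blm|<1}v_{lm}s_{lm}\,g(lm)=0. \tag{B1}$$
We show that $g(\cdot,n')\equiv0$ for each $n'\in\{1,\dots,R\}^{d-1}$, by induction on the sum of the coordinates of $n'$.

Increase $n_1$ from zero until $|B(n_1,n')|$ first reaches $1$. The bound on the columns ensures that this takes at least $R$ steps. It also ensures that the $R$ preceding vectors $n=(n_1,n')$ satisfy $R/(R+1)\le|Bn|<1$.

Write such a vector as $n=l_0m$ with $m$ primitive. Then $l_0\le R$, so $|B(l_0+1)m|\ge1$, and the sum (B1) stops at $l_0$. The terms with $l<l_0$ vanish by induction. Thus $g(n)=0$ at $R$ consecutive points, and hence on the whole line. It follows that $g$ vanishes on a cube with $R$ points per side, and so everywhere. ∎

### 3. Proof of Lemma 3 for $d=1$

We use three published results.

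* *Evertse, Schlickewei and Schmidt* (Ref. [15], Theorem 1.2). Let $\lambda_1,\dots,\lambda_J$ be distinct nonzero complex numbers and let all $c_i\ne0$. The integer zeros of $t\mapsto\sum_ic_i\lambda_i^t$ form a union of single points and full arithmetic progressions, at most $\exp((6J)^{3J})$ in total. The cases $J\le2$ are elementary.
* *The Brun–Titchmarsh inequality* [16]. For $\kappa>M$, a reduced residue class modulo $M$ contains at most $2\kappa/[\phi(M)\log(\kappa/M)]$ primes below $\kappa$, where $\phi$ is Euler's function.
* *The prime number theorem* for arithmetic progressions of fixed modulus.

Put $\kappa=1/B$. Dividing $g_u$ by $n$ where necessary, we may take $g(n)=\sum_zc_ze(nz)$ with at most $R$ terms. Equation (7) becomes
$$\sum_{l\ge1,\ lp<\kappa}a_{p,l}\,g(lp)=0,\qquad a_{p,l}>0, \tag{B2}$$
for every prime $p<\kappa$.

Suppose there are nonzero solutions $g$ along a sequence $\kappa\to\infty$. Pass to a subsequence on which the number of frequencies $z$ is constant. We may also assume that the order in $\mathbb R/\mathbb Z$ of each difference of frequencies is either a finite constant or tends to infinity. Irrational differences have infinite order.

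Let $q$ be a common multiple of the constant orders. Grouping the frequencies whose differences have constant order, write
$$g(n)=\sum_ie(nz_i)\,h_i(n),$$
where each $h_i$ has period $q$ and the orders of $z_i-z_{i'}$ tend to infinity for $i\ne i'$.

We claim, by induction on $j=1,\dots,q$, that for large $\kappa$ we have $h_i(ja)=0$ for all $i$ and all $a$ coprime to $q$. For primes $p\in[\kappa/(j+1),\kappa/j)$, the induction hypothesis reduces Eq. (B2) to $g(jp)=0$.

Suppose the claim fails along a subsequence for some fixed $a$. Then $t\mapsto g(j(a+qt))$ is a nonzero exponential sum with the distinct roots $\lambda_i=e(jqz_i)$. By Ref. [15], its zeros form a bounded number of points and progressions.

If it vanishes on a progression of difference $M$, then $\lambda_i^M=\lambda_{i'}^M$ for some $i\ne i'$. The orders of the ratios $\lambda_i/\lambda_{i'}$ tend to infinity, so $M\to\infty$. Each progression therefore accounts for only $o(\kappa/\log\kappa)$ primes $a+qt<\kappa$. This follows from the Brun–Titchmarsh inequality if $qM\le\sqrt\kappa$, and by counting integers otherwise.

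However, the interval $[\kappa/(j+1),\kappa/j)$ contains at least a constant times $\kappa/\log\kappa$ primes congruent to $a$ modulo $q$. Each of them gives a zero. This contradiction proves the claim.

Taking $a=1$ shows that every $h_i$ vanishes on a full period. Hence $g\equiv0$, contrary to assumption. ∎

## References

[1] S. Torquato, G. Zhang, and F. H. Stillinger, Phys. Rev. X **5**, 021020 (2015).

[2] G. Zhang, F. H. Stillinger, and S. Torquato, Sci. Rep. **6**, 36963 (2016).

[3] G. Zhang, F. H. Stillinger, and S. Torquato, *Classical many-particle systems with unique disordered ground states*, arXiv:1709.07947.

[4] V. M. Bolton-Lum *et al.*, *The ideal glass and the ideal disk packing in two dimensions*, arXiv:2404.07492.

[5] A. van Enter and J. Miękisz, *Typical ground states for large sets of interactions*, arXiv:2009.02586.

[6] R. Iturriaga and E. Maderna, *Generic uniqueness of the minimal Moulton central configuration*, arXiv:1406.6887.

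[7] A. L. Patterson, Phys. Rev. **65**, 195 (1944).

[8] J. Rosenblatt and P. D. Seymour, SIAM J. Algebraic Discrete Methods **3**, 343 (1982).

[9] J. Ranieri, A. Chebira, Y. M. Lu, and M. Vetterli, *Phase retrieval for sparse signals: Uniqueness conditions*, arXiv:1308.3058.

[10] H. Cohn and A. Kumar, *Algorithmic design of self-assembling structures*, arXiv:0906.3550.

[11] H. Cohn, N. D. Elkies, A. Kumar, and A. Schürmann, *Point configurations that are asymmetric yet balanced*, arXiv:0812.2579.

[12] J. Ax, Ann. of Math. **93**, 252 (1971).

[13] M. A. Klatt, J. Kim, and S. Torquato, Phys. Rev. E **101**, 032118 (2020).

[14] C. L. Siegel, Acta Math. **65**, 307 (1935).

[15] J.-H. Evertse, H. P. Schlickewei, and W. M. Schmidt, Ann. of Math. **155**, 807 (2002).

[16] H. L. Montgomery and R. C. Vaughan, Mathematika **20**, 119 (1973).
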